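\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{geometry}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The giant component of spherical Gaussian ensembles: a short proof]{The giant component of spherical Gaussian ensembles: a short proof of existence, uniqueness, and volume concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

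\begin{abstract}
Muirhead and Wigman proved that the supercritical excursion sets of Kostlan's ensemble, of band-limited ensembles, and of random spherical harmonics have a unique giant component, and that its area is concentrated. We give a single short proof for all three. It recovers their bounds for Kostlan's ensemble and improves the others: the deviation bounds become of surface order for non-monochromatic band-limited ensembles, and stretched-exponential for spherical harmonics.

The simplification comes from decoupling exponential moments of crossing thresholds, rather than probabilities of crossing events. This takes a few lines of Gaussian interpolation, and needs only pointwise bounds on the covariance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The giant in Kostlan's ensemble}

\textit{Kostlan's ensemble} on the unit sphere $\Sc^2\subseteq\R^3$ consists of the random polynomials
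\[ f_n(x)=\sum_{|J|=n}\binom{n}{J}^{1/2}\xi_J\,x^J , \qquad n\ge 1, \]
where $J$ runs over multi-indices in three variables and the $\xi_J$ are independent standard Gaussians. The covariance of $f_n$ is $\cos^n d(x,y)$, with $d$ the spherical distance. At the scale $n^{-1/2}$ it converges to the \textit{Bargmann--Fock field} $h_{BF}$ on $\R^2$, whose covariance is $e^{-|x-y|^2/2}$. Let $\vartheta(t)$ be the probability that the origin lies in an unbounded component of $\{h_{BF}\le t\}$. Then $\vartheta(t)\in(0,1)$ for $t>0$, and $\vartheta(t)=0$ for $t\le 0$ (see \S\ref{ss:planar}).

Given a field $f$ on $\Sc^2$, write $\Uc(t)=\{f\le t\}$, and let $\Vc^d(t)$ be a component of $\Uc(t)$ of largest diameter. We call a closed spherical cap $\Dc$ of radius $r\in(0,\pi]$ \textit{good} if $\Uc(t)\cap\Dc$ has exactly one component of diameter $>r/100$, and this component lies in $\Vc^d(t)$. Our first aim is a short proof of the following result of Muirhead and Wigman \cite[Theorems 1.1 and 1.2]{MW}. As in their proofs, the degree is understood throughout the paper to be sufficiently large in terms of the fixed parameters ($t$, $\eps$, and so on).

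\begin{theorem}[Kostlan's ensemble]
\label{t:kostlan}
Let $f=f_n$.
\begin{enumerate}[i.]
\item \textbf{Existence, uniqueness, and volume concentration.} Given $t,\eps>0$, there is $c>0$ such that, with probability $>1-e^{-c\sqrt n}$,
\[ |\area(\Vc^d(t))-4\pi\vartheta(t)|<\eps \]
and all other components of $\Uc(t)$ have diameter $\le\eps$.
\item \textbf{Ubiquity and local uniqueness.} Given $t>0$, there are $c_1,c_2>0$ such that, with probability $>1-c_1n^{-c_2}$, all caps of radius $>c_1\log n/\sqrt n$ are good.
\item \textbf{Upper deviations.} Given $t\in\R$ and $\eps>0$, there is $c>0$ such that
\[ \prob\big(\area(\Vc^d(t))>4\pi\vartheta(t)+\eps\big)<e^{-cn}. \]
\end{enumerate}
\end{theorem}

\subsection{The giant in band-limited ensembles and random spherical harmonics}

Let $(Y_{j,m})_{|m|\le j}$ be a real orthonormal basis of the spherical harmonics of degree $j$. For $0\le\ell_0\le\ell$, put $\nu=(\ell+1)^2-\ell_0^2$ and
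\[ g_\ell=\sqrt{\frac{4\pi}{\nu}}\sum_{j=\ell_0}^{\ell}\sum_{m=-j}^{j}\xi_{j,m}Y_{j,m}, \]
again with independent standard Gaussian coefficients. We consider three energy windows, and attach two parameters $\alpha,p$ to each:
\begin{itemize}
\item \textit{band-limited ensembles:} $\ell_0=\lfloor\alpha\ell\rfloor$ with $\alpha\in[0,1)$, and $p=1$;
\item \textit{monochromatic band-limited ensembles:} $\ell_0=\ell-\lfloor\ell^\beta\rfloor$ with $\beta\in(0,1)$, and $\alpha=1$, $p=\beta$;
\item \textit{random spherical harmonics:} $\ell_0=\ell$, and $\alpha=1$, $p=0$.
\end{itemize}
At the scale $1/\ell$ the field $g_\ell$ converges to the stationary planar Gaussian field $h_\alpha$ whose spectral measure is uniform on $\{\alpha\le|x|\le1\}$ (the unit circle if $\alpha=1$). Let $\varphi(\alpha,t)$ be the probability that the origin lies in an unbounded component of $\{h_\alpha\le t\}$. It belongs to $(0,1)$ for $t>0$ and vanishes for $t<0$.

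\begin{theorem}[Band-limited ensembles and random spherical harmonics]
\label{t:waves}
Let $f=g_\ell$ and $q=(1+2p)/3$.
\begin{enumerate}[i.]
\item \textbf{Existence, uniqueness, and volume concentration.} Given $t,\eps>0$, there is $c>0$ such that, with probability $>1-\exp(-c\ell^{q})$,
\[ |\area(\Vc^d(t))-4\pi\varphi(\alpha,t)|<\eps \]
and all other components of $\Uc(t)$ have diameter $\le\eps$.
\item \textbf{Ubiquity and local uniqueness.} Given $t>0$, there are $c_1,c_2>0$ such that, if $c_1\ell^{-q}\log\ell\le\rho\le\pi$, then with probability $>1-\exp(-c_2\rho\ell^{q})$ all caps of radius $\ge\rho$ are good.
\item \textbf{Upper deviations.} Given $t\in\R$ and $\eps>0$, there is $c>0$ such that
\[ \prob\big(\area(\Vc^d(t))>4\pi\varphi(\alpha,t)+\eps\big)<\exp(-c\ell^{p+1/2}). \]
\end{enumerate}
\end{theorem}

Since $q\ge p$ and $p+1/2>4p/3$, this contains \cite[Theorems 1.4--1.6]{MW}. For $p>0$, those results have $\ell^{p-\delta}$ in place of $\ell^q$ in (i), caps of radius at least of order $\ell^{-p+\delta}$ in (ii), and $\ell^{4p/3}$ in place of $\ell^{p+1/2}$ in (iii). For spherical harmonics they give the bound $\exp(-c\sqrt{\log\ell})$ for deviations of the area, give $\ell^{-1/2+o(1)}$ for uniqueness and for subcritical levels, and do not include (ii). We do not claim that the exponents in Theorem \ref{t:waves} are optimal.

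\subsection{Discussion}

\subsubsection{Earlier work}
In supercritical Bernoulli percolation, lower and upper deviations of the density of the giant cluster have surface-order and volume-order cost respectively \cite{DS,DP}. Theorem \ref{t:kostlan} is the counterpart of these results for Kostlan's ensemble. It rests on the phase transition of planar Gaussian fields at the level zero, established for $h_{BF}$ by Alexander \cite{Al}, Beffara and Gayet \cite{BG}, and Rivera and Vanneuville \cite{RV}, and for a class including $h_\alpha$ by Muirhead, Rivera and Vanneuville \cite{MRV}. Recent work on the volume of the unbounded component of Euclidean fields concerns central limit theorems \cite{Mc,CLSX}. The only earlier proof of Theorem \ref{t:kostlan} that we know of is that in \cite{MW}.

That proof builds two finite-range approximations, one from the localisation of Kostlan's basis and one from spherical convolution, and deduces sprinkled decoupling inequalities from each. An ergodic argument gives qualitative concentration. This is made quantitative by a renormalisation over approximate tilings of the sphere, using an isoperimetric inequality and a family of local uniqueness events. Spherical harmonics are treated separately, by hypercontractivity.

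None of these steps is needed here. We start from the same planar input, and keep one step of \cite{MW}: Kesten's renormalisation of crossings \cite[Chapter 5]{Ke} (see also \cite{MV,MS}), which we run without sprinkling. No result of \cite{MW} is used. That paper also proves continuity and strict monotonicity of the limiting densities, and matching lower bounds for Kostlan's ensemble; we neither need nor reprove these complements.

\subsubsection{Origins of the method}
Crossing thresholds were studied as Lipschitz functionals of a Gaussian field in \cite{Ri,MRV}. The closest precursor of our decoupling inequality, Proposition \ref{p:dec}, is due to Muirhead \cite{Mu}. He bounds the covariance of two thresholds in terms of the largest pointwise covariance, and obtains a decoupling inequality for two events with a polynomial additive error. Proposition \ref{p:dec} is an exponential version of his covariance bound, proved by the interpolation method of Slepian and Kahane \cite{Ka}. Its error is multiplicative, so it remains useful for very rare events. It also resembles Newman's inequality for characteristic functions \cite{Ne}; see \cite{Mc} for related ideas in the setting of smooth fields.

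Gaussian concentration was applied to the topology of spherical harmonics by Nazarov and Sodin \cite{NS}. Approximating the giant by the set of points with a long arm is standard, and is done in \cite{MW}. Step 1 of \S\ref{ss:lower} adapts the continuity argument of van den Berg and Keane \cite{BK}.

\subsection{Overview of the paper}
Section \ref{s:prelim} records the planar input and outlines the proof. Section \ref{s:dec} contains the covariance bounds and the decoupling inequality. Local uniqueness is proved in section \ref{s:lu}, and the concentration of the area in section \ref{s:main}.

\section{Preliminaries and outline of the proof}
\label{s:prelim}

\subsection{Preliminaries}
From now on $f$ is any one of the ensembles, $K$ is its covariance kernel, $h$ is its planar limit, and $\vartheta(t)$ is the corresponding density (so $\vartheta=\varphi(\alpha,\cdot)$ if $f=g_\ell$). We set
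\[ (N,M,a)=\begin{cases}(\sqrt n,\ \sqrt n,\ 3)&\text{if } f=f_n,\\ (\ell,\ \ell^{q},\ 3/2)&\text{if } f=g_\ell.\end{cases} \]
Thus $1/N$ is the local scale, and we shall see that correlations decay with exponent $a$ beyond the scale $1/M$. Note that $M\le N\le M^3$.

The north pole is denoted by $o$, the closed cap with centre $x$ and radius $r$ by $\Dc_r(x)$, and the closed disc of radius $R$ about $0\in\R^2$ by $B_R$. Constants $c,C>0$ do not depend on the degree and may change between occurrences. Since $f$ is the restriction of a polynomial, its excursion sets are semialgebraic. We recall that a semialgebraic set has finitely many components, each semialgebraic and path-connected, and that finitely many compact semialgebraic sets can be triangulated simultaneously \cite[Chapters 2 and 9]{BCR}.

\subsubsection{Local limits}
The kernel $K(x,y)$ depends only on $\theta=d(x,y)$, and equals
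\begin{equation}
\label{e:K}
\cos^n\theta\qquad\text{or}\qquad\frac1\nu\sum_{j=\ell_0}^{\ell}(2j+1)P_j(\cos\theta),
\end{equation}
where $P_j$ is the Legendre polynomial. It is well known that
\begin{equation}
\label{e:limit}
\tilde f:=f(\exp_o(\cdot/N))\longrightarrow h\quad\text{in law, for locally uniform convergence on }\R^2 .
\end{equation}
Indeed, the covariances converge because $\cos^n(s/\sqrt n)\to e^{-s^2/2}$ and $P_j(\cos(s/j))\to J_0(s)$ locally uniformly \cite[Theorem 8.1.1]{Sz}. Tightness follows from Kolmogorov's criterion, since $|P_j'|\le j(j+1)/2$ on $[-1,1]$ and so $1-K\le N^2\theta^2$ in both cases.

\subsubsection{Percolation of the local limits}
\label{ss:planar}
The following is our only input from percolation theory.

\begin{proposition}[\cite{Al,RV,MRV}]
\label{p:planar}
Let $h=h_{BF}$ or $h=h_\alpha$, $\alpha\in[0,1]$.
\begin{enumerate}[i.]
\item For all $t,\eps>0$, the probability that $\{h\ge t\}\cap B_R$ has a component of diameter $>\eps R$ tends to $0$ as $R\to\infty$.
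\item If $t>0$, then $\{h\le t\}$ almost surely has an unbounded component. If $t<0$, or if $t=0$ and $h=h_{BF}$, it almost surely has none.
\end{enumerate}
\end{proposition}

Part (i) is \cite[Corollary 1.10]{MRV}. Part (ii) is \cite[Theorem 1.3]{MRV} together with \cite[Theorem 1.3]{RV}; it serves only to tell when $\vartheta(t)$ is positive. By Bulinskaya's lemma \cite[Proposition 6.11]{AW}, a given $t$ is almost surely a regular value of $h$, and then $\{h\le t\}$ is a surface with boundary, whose interior is $\{h<t\}$. In particular each of its components contains a rational point, so for $t>0$ stationarity gives $0<\vartheta(t)\le\prob(h(0)\le t)<1$.

\subsubsection{Thresholds}
For $0<r<\pi$, an \textit{$r$-arm from $x$} is a path in $\Dc_r(x)$ from $x$ to $\partial\Dc_r(x)$. Put
\[ S(x,r)=\inf\big\{\max\nolimits_\gamma f:\ \gamma\text{ is an $r$-arm from }x\big\}. \]
This is a $1$-Lipschitz function of $f|_{\Dc_r(x)}$ for the supremum norm. Define $S_L$ in the same way for $h$, using paths from $0$ to $\partial B_L$. By \eqref{e:limit},
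\begin{equation}
\label{e:Slimit}
S(o,L/N)\longrightarrow S_L\quad\text{in law, for each fixed }L>0 .
\end{equation}

\begin{lemma}
\label{l:SL}
Let $t\in\R$. Then $\prob(S_L<t)\ge\vartheta(t)$ for all $L$, and $\prob(S_L\le t)\to\vartheta(t)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Almost surely $t$ is a regular value and $h(0)\ne t$. If $0$ lies in an unbounded component of $\{h\le t\}$, then the interior of that component is path-connected, unbounded, and contains $0$. Hence $S_L<t$ for all $L$. Otherwise, either $h(0)>t$, or the component of $0$ has a bounded neighbourhood on whose boundary $h>t$. In both cases $S_L>t$ for all large $L$.
\end{proof}

A second threshold controls the components of $\{f>t\}$, which we call \textit{dual components}. Fix $t>0$, and write $\hat f=\min\{\max\{f,0\},t\}$. For a non-empty compact $A\subseteq\Sc^2$ put
\[ T(A,r)=\sup\big\{\min\nolimits_\gamma\hat f:\ \gamma\text{ is an $r$-arm from a point of }A\big\}\in[0,t]. \]
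The definition gives at once:
\begin{enumerate}
\item[(T1)] $T(A,r)$ is a $1$-Lipschitz function, for the supremum norm, of the restriction of $f$ to the closed $r$-neighbourhood of $A$.
\item[(T2)] $T(A,r)$ is non-increasing in $r$, and $T(A,r)\le\max_iT(A_i,r)$ if $A\subseteq A_1\cup\dots\cup A_k$.
\item[(T3)] If $A$ meets a dual component of diameter $>2r$, then $T(A,r)=t$.
\end{enumerate}

\subsection{Outline of the proof}
For $t>0$ the argument runs as follows.
\begin{enumerate}[1.]
\item \textbf{Dual components are small.} An arm contains two well-separated shorter arms, one at each end. Decoupling their thresholds shows that $\lambda^{-1}\log\E e^{\lambda T}$ hardly grows when we pass to the next scale and double $\lambda$. It is small at the local scale by Proposition \ref{p:planar}, hence at all scales.
\item \textbf{Uniqueness.} Of any two components of $\Uc(t)$ in a cap, one is enclosed by a dual component. So Step 1 gives all the statements on existence and uniqueness.
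\item \textbf{Points with long arms.} After smoothing in the level, the area of the set of such points is a Lipschitz function of the Gaussian coefficients, and so it concentrates. This gives the upper deviations.
\item \textbf{Most of these points lie in the giant.} If such a point does not, then its circle of latitude meets a large dual component. A second use of the decoupling inequality shows that few circles of latitude do so. This gives the lower deviations.
\end{enumerate}

\section{Decoupling for spherical ensembles}
\label{s:dec}

\subsection{Bounds on the covariance kernels}
Antipodal points can be strongly correlated, so we use the projective distance $\bar d=\min\{d,\pi-d\}$.

\begin{lemma}
\label{l:cov}
There is $C>0$ such that $|K(x,y)|\le\kappa(\bar d(x,y))$, where
\[ \kappa(\theta)=C\min\big\{(N\theta)^{-1/2},\,(M\theta)^{-a}\big\}. \]
\end{lemma}

\begin{proof}
Write $\theta=d(x,y)$ and $\bar\theta=\bar d(x,y)$. For $f_n$ it suffices to note that $|\cos\theta|^n\le e^{-n\bar\theta^2/2}$. For $g_\ell$ we use the classical bounds
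\[ |P_j(\cos\theta)|\le\frac{C}{(j+1)^{1/2}\,\bar\theta^{1/2}},\qquad
\Big|\sum_{j=0}^{k}(2j+1)P_j(\cos\theta)\Big|=(k+1)\big|P^{(1,0)}_k(\cos\theta)\big|\le\frac{C(k+1)^{1/2}}{\bar\theta^{3/2}}, \]
where $P_k^{(1,0)}$ is a Jacobi polynomial; see \cite[(4.1.3), (4.5.3) and Theorem 7.32.2]{Sz}. The sum in \eqref{e:K} has $w\ge c\ell^p$ terms, and $\nu\ge w\ell$. The first bound, applied term by term, gives $|K|\le C(\ell\bar\theta)^{-1/2}$. The second, applied with $k=\ell$ and (if $\ell_0\ge1$) with $k=\ell_0-1$, gives $|K|\le C\ell^{-p-1/2}\bar\theta^{-3/2}=C(M\bar\theta)^{-3/2}$.
\end{proof}

\subsection{A decoupling inequality for exponential moments}

\begin{proposition}[Decoupling]
\label{p:dec}
For $1\le i\le k$, let $U_i\subseteq\Sc^2$ be compact, and let $F_i:C(U_i)\to\R$ be bounded and $1$-Lipschitz for the supremum norm. Put $\kappa_{ij}=\max_{U_i\times U_j}|K|$. Then for every $\lambda>0$,
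\[ \E\exp\Big(\lambda\sum_iF_i(f|_{U_i})\Big)\le\exp\Big(\lambda^2\sum_{i<j}\kappa_{ij}\Big)\prod_i\E\exp\big(\lambda F_i(f|_{U_i})\big). \]
\end{proposition}

\begin{proof}
Suppose first that the $U_i$ are finite. By mollification we may assume that the $F_i$ are smooth with bounded derivatives. The Lipschitz condition then reads $\sum_{x\in U_i}|\partial_xF_i|\le1$. Let $X=(f|_{U_1},\dots,f|_{U_k})$, and let $Y$ be independent of $X$, with independent blocks of the same laws as those of $X$. Put
\[ G=\exp\Big(\lambda\sum_iF_i\Big),\qquad Z_s=\sqrt s\,X+\sqrt{1-s}\,Y,\qquad\phi(s)=\E\,G(Z_s). \]
The covariances of $X$ and $Y$ agree within each block. Hence, for $0<s<1$, Gaussian integration by parts gives
\[ \phi'(s)=\lambda^2\sum_{i<j}\ \sum_{x\in U_i,\,y\in U_j}K(x,y)\,\E\big[(\partial_xF_i\,\partial_yF_j\,G)(Z_s)\big]\le\Big(\lambda^2\sum_{i<j}\kappa_{ij}\Big)\phi(s). \]
Integrating $\phi'/\phi$ over $(0,1)$ proves the claim.

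In general, replace $f|_{U_i}$ by $\sum_xf(x)\zeta_x$, where $x$ runs over a finite subset of $U_i$ and $(\zeta_x)$ is a continuous partition of unity on $U_i$, with $\zeta_x$ supported in $\Dc_\delta(x)$. Then $F_i$ becomes a $1$-Lipschitz function of finitely many values of $f$. Apply the finite case, and let $\delta\to0$ using bounded convergence.
\end{proof}

\section{Local uniqueness}
\label{s:lu}

The goal of this section is the following statement.

\begin{proposition}[Local uniqueness]
\label{p:lu}
Let $t>0$. There are $c,C>0$ such that, if $C\log M/M\le\rho\le\pi$, then with probability $\ge1-e^{-c\rho M}$ all caps of radius $\ge\rho$ are good, and all components of $\Uc(t)$ other than $\Vc^d(t)$ have diameter $\le\rho/100$.
\end{proposition}

\subsection{A deterministic criterion}
Let $A,W$ be subsets of a cap $\Dc$. We say that $W$ \textit{encloses $A$ in $\Dc$} if $A$ lies in a component of $\Dc\setminus W$ which is contained in $\Dc_{\diam W}(z)$ for some $z\in W$. In that case
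\begin{equation}
\label{e:enclose}
\diam A\le2\diam W\qquad\text{and}\qquad d(x,W)\le\diam W\quad\text{for all }x\in A .
\end{equation}
Let $G_s(t)$ be the event that all components of $\{f>t\}$ have diameter $\le s$.

\begin{lemma}
\label{l:top}
Let $0<s\le\pi/200$ and suppose that $G_s(t)$ occurs.
\begin{enumerate}[i.]
\item For every cap $\Dc$ of radius $r\in[200s,\pi]$, the set $\Uc(t)\cap\Dc$ has exactly one component of diameter $>2s$. This component has diameter $\ge r/3$, and $\Dc$ is good.
\item Every component of $\Uc(t)$ other than $\Vc^d(t)$ is enclosed in $\Sc^2$ by a dual component.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subseteq\Sc^2$ be closed and semialgebraic, and let $\Dc$ be a cap. We claim that:
\begin{equation}
\label{e:claim}
\text{of any two components of $U\cap\Dc$, one is enclosed in $\Dc$ by a component of $\Dc\setminus U$.}
\end{equation}
This is a form of the classical Phragm\'en--Brouwer property. Let $W,W'$ be disjoint, relatively open, semialgebraic subsets of $\Dc$. Their complements cover $\Dc$ and are subcomplexes of a triangulation. As $H_1(\Dc)=0$, the Mayer--Vietoris map
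\[ H_0\big(\Dc\setminus(W\cup W')\big)\to H_0(\Dc\setminus W)\oplus H_0(\Dc\setminus W') \]
is injective. So two points separated in $\Dc$ by $W\cup W'$ are separated by $W$ or by $W'$. By induction, any two components of $U\cap\Dc$ are separated by a single component $W$ of $\Dc\setminus U$. Pick $z\in W$, so that $W\subseteq\Dc':=\Dc_{\diam W}(z)$. The difference $\Dc\setminus\Dc'$ of two caps is connected or empty. Hence at most one component of $\Dc\setminus W$ is not contained in $\Dc'$, which proves \eqref{e:claim}.

Now let $\Dc$ be as in (i). By \eqref{e:enclose} and \eqref{e:claim}, for every closed semialgebraic $U\supseteq\Uc(t)$, the set $U\cap\Dc$ has at most one component of diameter $>2s$. Taking $U=\Uc(t)$ gives uniqueness. For existence, let $I$ and $J$ be the first and last thirds of a radius of $\Dc$, and take $U=\Uc(t)\cup I\cup J$. Since $r/3>2s$, a path in $U\cap\Dc$ joins $I$ to $J$. It has a subpath from $I$ to $J$ whose interior avoids $I\cup J$. This subpath lies in the closed set $\Uc(t)\cap\Dc$ and has diameter $\ge r/3$.

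The case $r=\pi$ shows that $\Vc^d(t)$ is the only component of $\Uc(t)$ of diameter $>2s$. As $2s\le r/100<r/3$, it follows that $\Dc$ is good. It also follows that no dual component encloses $\Vc^d(t)$, so (ii) is a consequence of \eqref{e:claim}.
\end{proof}

\subsection{On the size of dual components}

\begin{proposition}
\label{p:dual}
Let $t,\eta>0$. There are $c_1,C_1>0$ with the following properties.
\begin{enumerate}[i.]
\item If $C_1\log M/M\le r\le1$ and $\lambda=c_1rM$, then $\E e^{\lambda T(\Sc^2,r)}\le e^{\eta\lambda}$.
\item With probability $\ge1-\eta$, no dual component $W$ satisfies both $\diam W>C_1/N$ and $d(o,W)\le\diam W$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:lu} assuming Proposition \ref{p:dual}]
By (T3), Markov's inequality, and part (i) with $\eta=t/2$,
\begin{equation}
\label{e:G}
\prob\big(G_s(t)^c\big)\le\prob\big(T(\Sc^2,s/2)=t\big)\le e^{-csM}\qquad\text{for }C\log M/M\le s\le1 .
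\end{equation}
Take $s=\rho/200$ and apply Lemma \ref{l:top}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dual}]
We may assume that $\eta\le t$. Let $\lambda_0,L\ge1$ be constants to be chosen; in this proof $C$ does not depend on them. Put $u=r_0=L/N$ and, for $m\ge0$,
\[ \delta_m=L\min\Big\{\frac{8^m}{N},\frac{(7/4)^m}{M}\Big\},\qquad r_{m+1}=2r_m+5\delta_m,\qquad\lambda_m=2^m\lambda_0 . \]
Then
\begin{equation}
\label{e:scales}
\delta_m\ge u,\qquad r_m\le8^mu,\qquad r_m\le21\cdot2^mL/M,\qquad\sum_{m\ge0}2^m\kappa(\delta_m)\le CL^{-1/2}.
\end{equation}
The first bound holds because $M\le N$, the second by induction, the third because $2^{-m}r_m=u+\frac52\sum_{j<m}2^{-j}\delta_j$, and the last because $8^{1/2}$ and $(7/4)^{a}$ both exceed $2$.

Cover $\Sc^2$ by the caps of radius $u$ centred at the points of a maximal $u$-separated set, and call these caps \textit{cells}. A cap of radius $r\ge u$ meets at most $C(r/u)^2$ cells. Define
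\[ T_m=T(\Dc_u(o),r_m),\qquad\Psi_m=\lambda_m^{-1}\log\E e^{\lambda_mT_m}. \]
By isotropy, $T(Q,r_m)$ has the law of $T_m$ for every cell $Q$.

\smallskip
\textbf{The recursion.} Suppose that $r_{m+1}\le\pi/2$. An $r_{m+1}$-arm contains an $r_m$-arm from each of its two endpoints. Hence
\[ 2T_{m+1}\le\max_Q\big(T_m+T(Q,r_m)\big), \]
where $Q$ runs over the cells containing a point at distance exactly $r_{m+1}$ from some point of $\Dc_u(o)$. By \eqref{e:scales} there are at most $C64^m$ of these. For such a $Q$, take one point in the $r_m$-neighbourhood of $\Dc_u(o)$ and one in that of $Q$. Their distance differs from $r_{m+1}$ by at most $2r_m+4u\le r_{m+1}-\delta_m$, and so lies in $[\delta_m,\pi-\delta_m]$. By (T1), Lemma \ref{l:cov} and Proposition \ref{p:dec},
\[ \E e^{\lambda_{m+1}T_{m+1}}\le C64^m\,e^{\lambda_m^2\kappa(\delta_m)}\big(\E e^{\lambda_mT_m}\big)^2 . \]
Equivalently, $\Psi_{m+1}\le\Psi_m+\lambda_{m+1}^{-1}\log(C64^m)+\frac12\lambda_m\kappa(\delta_m)$. Summing over the scales gives
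\[ \Psi_m\le\Psi_0+C/\lambda_0+C\lambda_0L^{-1/2}\qquad\text{whenever }r_m\le\pi/2 . \]

\smallskip
\textbf{The initial scale.} For $\phi\in C(B_{2L})$, let $\Theta_L(\phi)$ be the supremum of $\min_\gamma\hat\phi$ over paths $\gamma\subseteq B_{2L}$ of diameter $\ge L$. This functional is continuous and takes values in $[0,t]$. Since $\exp_o$ does not increase distances, $T_0\le\Theta_L(\tilde f)$. So by \eqref{e:limit} the upper limit of $\Psi_0$, as the degree grows, is at most $\lambda_0^{-1}\log\E e^{\lambda_0\Theta_L(h)}$. For fixed $\lambda_0$ this tends to $0$ as $L\to\infty$, by Proposition \ref{p:planar}(i). Taking first $\lambda_0$, then $L$, and then the degree large, we can therefore arrange that
\begin{equation}
\label{e:Psi}
\Psi_m\le\eta/2\qquad\text{whenever }r_m\le\pi/2 .
\end{equation}

\smallskip
\textbf{Proof of (i).} Put $c_1=\lambda_0/(42L)$, and let $m\ge0$ be maximal with $21\cdot2^mL/M\le r$. Then $r_m\le r$ and $\lambda\le\lambda_m$. By (T2), Jensen's inequality and \eqref{e:Psi},
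\[ \E e^{\lambda T(\Sc^2,r)}\le CN^2\,\E e^{\lambda T_m}\le CM^6e^{\eta\lambda/2}. \]
As $\lambda\ge c_1C_1\log M$, this is at most $e^{\eta\lambda}$ if $C_1$ is large.

\smallskip
\textbf{Proof of (ii).} Take $C_1\ge2L$, and suppose that $W$ has both properties. Let $m\ge0$ be maximal with $2r_m<\diam W$. Then $r_m\le\pi/2$ and $W\subseteq\Dc_{4r_{m+1}}(o)$. By (T3), $T(Q,r_m)=t$ for one of the at most $C64^m$ cells meeting this cap. By Markov's inequality and \eqref{e:Psi}, the probability that this happens for some such $m$ is at most $\sum_{m\ge0}C64^m\exp(-2^m\lambda_0t/2)$. This is less than $\eta$ provided that $\lambda_0$ was chosen large enough.
\end{proof}

\section{Volume concentration: Proof of the main results}
\label{s:main}

Put $b=\min\{a,2\}$, so that $M^b=n$ if $f=f_n$, and $M^b=\ell^{p+1/2}$ if $f=g_\ell$. It remains to prove the following bounds.

\begin{proposition}
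\label{p:area}
Let $t\in\R$ and $\eps>0$. There is $c>0$ such that:
\begin{enumerate}[i.]
\item $\prob\big(\area(\Vc^d(t))\ge4\pi\vartheta(t)+\eps\big)\le e^{-cM^b}$;
\item if $t>0$, then $\prob\big(\area(\Vc^d(t))\le4\pi\vartheta(t)-\eps\big)\le e^{-cM}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:kostlan} and \ref{t:waves} assuming Proposition \ref{p:area}]
In both theorems, part (iii) is Proposition \ref{p:area}(i). Part (i) follows from Proposition \ref{p:area} and from Proposition \ref{p:lu} with $\rho=\min\{\eps,\pi\}$. Theorem \ref{t:waves}(ii) is Proposition \ref{p:lu}, and Theorem \ref{t:kostlan}(ii) is its special case $\rho=c_1\log n/\sqrt n$.
\end{proof}

\subsection{Concentration of the density of arms}

\begin{lemma}
\label{l:conc}
Let $\chi:\R\to[0,1]$ be Lipschitz and let $\eps>0$. There is $c>0$ such that, for all $r\in(0,1]$, the average $Z=\frac1{4\pi}\int_{\Sc^2}\chi(S(x,r))\,dx$ satisfies
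\[ \prob\big(|Z-\E\chi(S(o,r))|\ge\eps\big)\le2\exp\big(-c\min\{r^{-2},M^b\}\big). \]
\end{lemma}

\begin{proof}
Write $f(x)=\langle\xi,e(x)\rangle$, where $\xi$ is the standard Gaussian vector of coefficients. Then $K(x,y)=\langle e(x),e(y)\rangle$. Adding a vector $\zeta$ to $\xi$ changes $Z$ by at most a constant times
\[ \int\max_{\Dc_r(x)}|\langle\zeta,e\rangle|\,dx=\Big\langle\zeta,\int\sigma_x\,e(y_x)\,dx\Big\rangle\le|\zeta|\Big(\iint|K(y_x,y_{x'})|\,dx\,dx'\Big)^{1/2}, \]
where the maximisers $y_x\in\Dc_r(x)$ and the signs $\sigma_x$ are chosen measurably. As $|K|\le1$, the pairs with $\bar d(x,x')\le\max\{4r,1/M\}$ contribute at most $C(r^2+M^{-2})$ to the double integral. For all other pairs $\bar d(y_x,y_{x'})\ge\bar d(x,x')/2$, so by Lemma \ref{l:cov} they contribute at most
\[ C\int_{1/M}^{\pi/2}(M\theta)^{-a}\,\theta\,d\theta\le CM^{-b}. \]
Thus $Z$ is a $\Lambda$-Lipschitz function of $\xi$ with $\Lambda^2\le C(r^2+M^{-b})$. Gaussian concentration \cite[Theorem 5.6]{BLM} gives $\prob(|Z-\E Z|\ge\eps)\le2e^{-\eps^2/(2\Lambda^2)}$, and $\E Z=\E\chi(S(o,r))$ by isotropy.
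\end{proof}

\subsection{Upper deviations}

\begin{proof}[Proof of Proposition \ref{p:area}(i)]
By Lemma \ref{l:SL} there are $L,\delta>0$ with $\prob(S_L\le t+\delta)<\vartheta(t)+\eps$. Let $r=L/N$, and choose a Lipschitz $\chi$ with $\id_{(-\infty,t]}\le\chi\le\id_{(-\infty,t+\delta]}$. By \eqref{e:Slimit}, $\E\chi(S(o,r))<\vartheta(t)+\eps$ for large degree. Since $N\ge M$, Lemma \ref{l:conc} shows that $Z<\vartheta(t)+2\eps$ with probability $\ge1-2e^{-cM^b}$.

If $\diam\Vc^d(t)>2r$, then $S(x,r)\le t$ for every $x\in\Vc^d(t)$, and so $\area(\Vc^d(t))\le4\pi Z$. Otherwise $\area(\Vc^d(t))\le4\pi r^2<\eps$. As $\eps$ is arbitrary, the result follows.
\end{proof}

\subsection{Lower deviations}
\label{ss:lower}

\begin{proof}[Proof of Proposition \ref{p:area}(ii)]
Put $k=\lceil\sqrt M\,\rceil$, $v=1/(8k)$, $s=1/100$, and
\[ \Ac=\{x\in\Sc^2:S(x,5v)<t\}. \]
It suffices to show that, for every $\eps>0$, each of the inequalities
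\[ \area(\Ac)\ge4\pi(\vartheta(t)-4\eps)\qquad\text{and}\qquad\area(\Ac\setminus\Vc^d(t))\le\eps \]
holds with probability $\ge1-Ce^{-cM}$.

\smallskip
\textbf{Step 1: $\Ac$ is large.} Apply Proposition \ref{p:dual} at the level $t/2$ with $\eta=\eps$, and put $L=3C_1$. By Lemma \ref{l:SL} there is $t'\in(t/2,t)$ with $\prob(S_L<t')>\vartheta(t)-\eps$. So by \eqref{e:Slimit} and \eqref{e:G}, with probability $\ge\vartheta(t)-3\eps$ the following three events all occur: $\{S(o,L/N)<t'\}$, $G_s(t')$, and the event in Proposition \ref{p:dual}(ii) at the level $t/2$.

Suppose that they do. The component of $o$ in $\Uc(t')$ then has diameter $\ge L/N$, and we claim that it is $\Vc^d(t')$. If not, Lemma \ref{l:top}(ii) and \eqref{e:enclose} give a component $W$ of $\{f>t'\}$ with $\diam W>C_1/N$ and $d(o,W)\le\diam W$. The component of $\{f>t/2\}$ containing $W$ has the same two properties, which contradicts the third event. Since $\diam\Vc^d(t')\ge\pi/3>10v$, the claim implies that $S(o,5v)\le t'$. Hence
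\[ \prob\big(S(o,5v)\le t'\big)\ge\vartheta(t)-3\eps . \]
Now apply Lemma \ref{l:conc} with $r=5v$ and $\id_{(-\infty,t']}\le\chi\le\id_{(-\infty,t)}$. As $\min\{r^{-2},M^b\}\ge M$, we get $\area(\Ac)\ge4\pi Z\ge4\pi(\vartheta(t)-4\eps)$ with probability $\ge1-2e^{-cM}$.

\smallskip
\textbf{Step 2: $\Ac\setminus\Vc^d(t)$ is small.} Finitely many rotated copies of the belt
\[ R=\{x:1/2\le d(o,x)\le1\} \]
cover $\Sc^2$, so by isotropy it is enough to bound the area within $R$. Cut $R$ along circles of latitude into consecutive closed strips $R_1,\dots,R_{4k}$ of width $v$.

Suppose that $G_s(t)$ occurs, and let $x\in R_i\cap\Ac\setminus\Vc^d(t)$. The component of $x$ in $\Uc(t)$ has diameter $\ge5v$. By Lemma \ref{l:top}(ii) it is enclosed by a dual component $W$, and $2v<\diam W\le s$. The component of $x$ in $\Sc^2\setminus W$ has diameter $\le2s$, whereas the circle of latitude through $x$ has diameter $\ge1$. So this circle meets $W$, and $T(R_i,v)=t$ by (T3). Therefore
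\begin{equation}
\label{e:strips}
\area\big(R\cap\Ac\setminus\Vc^d(t)\big)\le\frac{2\pi v}{t}\sum_{i=1}^{4k}T(R_i,v)\qquad\text{on }G_s(t).
\end{equation}

Let $\eta>0$, and let $\lambda=c_1vM$ be given by Proposition \ref{p:dual}(i) at the level $t$, so that $\E e^{\lambda T(R_i,v)}\le e^{\eta\lambda}$ for all $i$. The distance between a point in the $v$-neighbourhood of $R_i$ and one in that of $R_{i+4j}$ lies in $[jv,2+2v]\subseteq[jv,\pi-jv]$. Moreover, since $a>1$ and $Mv\to\infty$,
\[ \lambda\sum_{j\ge1}\kappa(jv)\le C(Mv)^{1-a}\le\eta \]
for large degree. Let $I$ be one of the four residue classes of $\{1,\dots,4k\}$ modulo $4$. By (T1) and Proposition \ref{p:dec},
\[ \E\exp\Big(\lambda\sum_{i\in I}T(R_i,v)\Big)\le\exp\Big(k\lambda^2\sum_{j\ge1}\kappa(jv)\Big)\,e^{k\eta\lambda}\le e^{2k\eta\lambda}. \]
Markov's inequality gives
\[ \prob\Big(\sum_{i\in I}T(R_i,v)\ge3k\eta\Big)\le e^{-k\eta\lambda}=e^{-c_1\eta M/8}. \]
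Combining this with \eqref{e:G} and \eqref{e:strips}, we find that $\area(R\cap\Ac\setminus\Vc^d(t))\le3\pi\eta/t$ with probability $\ge1-Ce^{-cM}$. Choosing $\eta$ small in terms of $t$ and $\eps$ completes the proof.
\end{proof}

\end{document}
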